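\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Efimov asymptotics on a lattice]{A short proof of the Efimov
asymptotics for three bosons on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three identical bosons on $\Z^3$ with an attractive pair
potential whose two-particle operator is nonnegative and has a zero
energy resonance. Let $N(K,z)$ count the three-particle eigenvalues
below $z\le0$ at total quasi-momentum $K$.

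We give a short self-contained proof of the asymptotics of $N(0,z)$
and $N(K,0)$ due to Albeverio, Lakaev and Xalxo'jaev. Both are cases
of the formula
\[
N(K,z)\sim\frac{\lambda_0}{2\pi}\,\big|\log(|K|^2+|z|)\big|,
\qquad (K,z)\to(0,0),
\]
where $\lambda_0$ is Efimov's constant. The argument rests on
dominated convergence, Hilbert--Schmidt estimates and Fourier series.
The only decay it requires of the potential is summability.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns three identical bosons which move on $\Z^3$ and
attract each other in pairs. Its purpose is to give a simple proof of
the law governing the number of their bound states when each pair is
resonant at zero energy.

Efimov \cite{Efi} predicted that in $\R^3$ such a system has
infinitely many bound states, although no pair binds. Yafaev
\cite{Yaf} proved this. Sobolev \cite{Sob} showed that the number of
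eigenvalues below $z<0$ is asymptotically proportional to $|\log|z||$;
see also Tamura \cite{Tam}.

On a lattice the Hamiltonian splits into operators $H(K)$ whose
spectra depend on the total quasi-momentum $K$. For contact
potentials, Efimov's effect at $K=0$ was proved by Lakaev \cite{Lak93},
and the asymptotics in the energy and in $K$ were obtained in
\cite{AL,ALM}. General short-range potentials were treated by
Albeverio, Lakaev and Xalxo'jaev \cite{ALX}. Let $N(K,z)$ be the number
of eigenvalues of $H(K)$ below $z$, and let $\lambda_0$ be the positive
root of
\begin{equation}\label{lambda}
\lambda=\frac{8\sinh(\pi\lambda/6)}{\sqrt3\cosh(\pi\lambda/2)} .
\end{equation}
Their main result \cite[Theorems 5.3 and 5.4]{ALX} has two parts.

(i) There are infinitely many eigenvalues of $H(0)$ below its
essential spectrum, and
\[
\lim_{z\to0-}\frac{N(0,z)}{|\log|z||}=\frac{\lambda_0}{2\pi}.
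\]

(ii) For small $K\ne0$ one has $N(K,0)<\infty$, and
\[
\lim_{K\to0}\frac{N(K,0)}{|\log|K||}=\frac{\lambda_0}{\pi}.
\]

The proof in \cite{ALX} follows Sobolev's scheme, as do the proofs for
other systems in \cite{ALM,BT,Lak26}. The two-particle
Birman--Schwinger operator $G$ is expanded with a power remainder, by
means of the Morse lemma and H\"older estimates. A block inversion
gives an expansion of $(I-G)^{-1}$, and then of its square root. The
three-particle Birman--Schwinger operator $T$ is reduced to a model
through a chain of intermediate operators, each error being compact
and continuous up to the threshold. Finally the model is treated by
spherical harmonics and by a Szeg\H o-type theorem for operator-valued
symbols, quoted from \cite{Sob}.

We keep the operator $T$ and the model, and replace the rest. Put
$\rho=(|K|^2+|z|)^{1/2}$. Three observations shorten the proof.

(a) An error whose squared Hilbert--Schmidt norm is $o(|\log\rho|)$
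does not affect the result. So we need only an upper bound for the
kernel of $T$, and its leading term, \emph{without any rate}, at
momenta $\rho\ll|p|,|q|\ll1$. There $K$ and $z$ drop out, and one
comparison proves both (i) and (ii).

(b) The kernel of $T$ takes values of rank one. We embed the scalar
model along a unit vector which is read off from this kernel and
\emph{depends on the momentum}. Then no expansion of $(I-G)^{-1}$ or
$(I-G)^{-1/2}$ is needed. A lower bound for $I-G$ and one scalar limit
suffice, and that limit follows from the resonance equation.

(c) The non-radial part of the model has norm less than $1$ by the
Schur test. The radial part is close to a periodic convolution, whose
eigenvalues are explicit.

We use neither the description of the essential spectrum nor the
two-particle eigenvalue studied in \cite{ALX}. As by-products, $K$ and
$z$ may tend to zero together, and the potential need only be summable.

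Several ingredients are borrowed. Lemma \ref{BS} is the counting
principle of \cite{Yaf,Sob} and \cite[Lemma 8.1]{ALX}. The model kernel
and its Fourier transform come from the theory of point interactions
\cite{MF} and from \cite{Sob}. Lemma \ref{pos} consists of the standard
diamagnetic and Perron--Frobenius arguments; for positivity of lattice
two-particle operators see \cite{ALMM}. Hilbert--Schmidt comparison
with a periodic convolution is a classical device for Toeplitz matrices
\cite{Gray}. Remainders which are small only relative to the leading
term of the counting function occur in Gridnev's work on the super
Efimov effect \cite{Gri}.

Sections 2 and 3 define the operators and the resonance condition, and
Section 4 states the result. Section 5 contains the two-particle
estimates, Section 6 the Birman--Schwinger principle, and Section 7 the
eigenvalue count.

We use the following notation. Points of $\T^3=(-\pi,\pi]^3$ are
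regarded as vectors of $\R^3$, and functions on $\T^3$ as periodic
functions. We write $\ell_2=\ell_2(\Z^3)$. The positive constants $c,C$
depend at most on the potential. The Hilbert--Schmidt norm is
$\|\cdot\|_2$, and $x\otimes y=\langle\cdot,y\rangle x$, so that
$\|x\otimes y\|_2=\|x\|\,\|y\|$. For a bounded self-adjoint $X$, let
$n(\mu,X)$ be the dimension of its spectral subspace for
$(\mu,\infty)$. Equivalently, it is the supremum of the dimensions of
the subspaces on which $\langle Xf,f\rangle>\mu\|f\|^2$ for $f\neq0$.

\section{The two- and three-particle energy operators}

\begin{hypothesis}\label{H1}
The potential $\hat v:\Z^3\to[0,\infty)$ is even and summable.
\end{hypothesis}

This includes the potentials of \cite{ALX}, where
$\hat v(s)=o(|s|^{-3-\theta})$ with $\theta>1/2$. We work directly at
fixed total quasi-momentum. For $k,t\in\R^3$ put
\[
\varepsilon(k)=\sum_{j=1}^3(1-\cos k_j),\qquad
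\cE_k(t)=\varepsilon(\tfrac k2+t)+\varepsilon(\tfrac k2-t)
=6-2\sum_{j=1}^3\cos\tfrac{k_j}2\cos t_j ,
\]
and let $v$ be the convolution
\[
(vf)(t)=(2\pi)^{-3}\int_{\T^3}\sum_{s\in\Z^3}\hat v(s)
e^{i(t-t')\cdot s}f(t')\,dt'.
\]
The two-particle operator is $h(k)=\cE_k-v$, acting in the subspace
$L_2^e(\T^3)$ of even functions.

Three particles of total quasi-momentum $K$ have quasi-momenta $p$, $q$
and $K-p-q$. The permutations of these three vectors act unitarily on
the functions $f(p,q)$ in $L_2((\T^3)^2)$. Let $V_1$ be the convolution
$v$ in the variable $q$, which is the interaction of the pair
$\{2,3\}$. Permuting the particles gives the interactions $V_2,V_3$ of
the other two pairs. The three-particle operator is
\[
H(K)=\varepsilon(p)+\varepsilon(q)+\varepsilon(K-p-q)-V_1-V_2-V_3,
\]
restricted to the functions invariant under all permutations.

\section{The zero energy resonance}

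Define vectors of $\ell_2$ by
\[
a(t)=\big((2\pi)^{-3/2}\hat v(s)^{1/2}\cos(t\cdot s)\big)_{s\in\Z^3},
\qquad a_0=a(0).
\]
The map $a:\T^3\to\ell_2$ is even. It is bounded and continuous because
$\hat v$ is summable. Moreover,
\begin{equation}\label{factor}
\langle vf,f\rangle=\Big\|\int_{\T^3}a(t)f(t)\,dt\Big\|^2,
\qquad f\in L_2^e(\T^3).
\end{equation}
For $z<0$ and $k\in\R^3$, and also for $z=0$ and $k\in\T^3$, put
\[
G(k,z)=\int_{\T^3}\frac{a(t)\otimes a(t)}{\cE_k(t)-z}\,dt .
\]
The integral converges in norm, so $G(k,z)$ is compact. It is the usual
Birman--Schwinger operator $v^{1/2}(\cE_k-z)^{-1}v^{1/2}$, written in
the coordinate representation and extended by zero to odd sequences.

\begin{definition}[\cite{ALX}]
A \emph{zero energy resonance} of $h(0)$ is a solution $\psi\in\ell_2$
of $G(0,0)\psi=\psi$ for which
$\langle\psi,a(\cdot)\rangle/\cE_0(\cdot)\notin L_2(\T^3)$.
\end{definition}

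\begin{hypothesis}\label{H2}
The operator $h(0)$ is nonnegative and has a zero energy resonance.
\end{hypothesis}

\begin{remark}
The condition $h(0)\ge0$ is not written in the theorems of \cite{ALX},
but it belongs to their setting and is used in Section 6 of that paper.
Without it the essential spectrum of $H(0)$ would begin below zero,
and the number $N(0,z)$ of \cite{ALX} would be undefined for $z$ near
$0$. About the resonance we use only that $\psi\ne0$.
\end{remark}

\section{Statement of the main result}

For $K\in\T^3$ and $z\le0$ let
\[
N(K,z)=n(-z,-H(K)),\qquad \rho=(|K|^2+|z|)^{1/2}.
\]
If $N(K,z)$ is finite, then $H(K)$ has no essential spectrum below $z$,
and $N(K,z)$ is the number of its eigenvalues there, counted with
multiplicity.

\begin{theorem}\label{main}
Under Hypotheses \ref{H1} and \ref{H2} there is $\delta>0$ such that
$N(K,z)$ is finite for $0<\rho<\delta$, and
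\[
\lim_{\rho\to0}\frac{N(K,z)}{|\log\rho|}=\frac{\lambda_0}{\pi},
\]
where $\lambda_0$ is the only positive root of \eqref{lambda}.
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, $\inf\sigma_{\rm ess}(H(0))=0$ and
statements {\rm(i)} and {\rm(ii)} of the introduction hold.
\end{corollary}

Both hypotheses are assumed from now on.

\section{Threshold properties of the two-particle operator $h(k)$}

For $w\ge0$ write
\[
D(k,w)=I-G(k,-w),\qquad D_0=D(0,0),\qquad
\kappa=(\tfrac14|k|^2+w)^{1/2}.
\]

\begin{lemma}\label{pos}
{\rm(a)} $D(k,w)\ge w/(12+w)$ for all $k\in\R^3$ and $w>0$, and
$D_0\ge0$.

{\rm(b)} $D_0+a_0\otimes a_0\ge c$, and there is $\psi$ with
$D_0\psi=0$ and $\langle\psi,a_0\rangle=1$.
\end{lemma}

\begin{proof}
(a) In terms of the Fourier coefficients $\varphi(s)$, the quadratic
form of $h(k)$ is
\[
\sum_s(6-\hat v(s))|\varphi(s)|^2
-2\sum_{j=1}^3\cos\tfrac{k_j}2\,
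\operatorname{Re}\sum_s\varphi(s+e_j)\overline{\varphi(s)},
\]
where $e_j$ are the coordinate vectors. It does not increase when $k$
is replaced by $0$ and $\varphi$ by $|\varphi|$. Hence $h(k)\ge0$.
Since $\cE_k\le12$, we get $v\le\cE_k\le\frac{12}{12+w}(\cE_k+w)$ on
$L_2^e(\T^3)$, that is, $\|G(k,-w)\|\le12/(12+w)$. Taking $k=0$ and
$w\to0$ gives $D_0\ge0$.

(b) The matrix entries of $G(0,0)$ are
\[
\tfrac12\sqrt{\hat v(s)\hat v(s')}\,\big(g(s-s')+g(s+s')\big),\qquad
g(s)=(2\pi)^{-3}\int_{\T^3}\frac{\cos(t\cdot s)}{\cE_0(t)}\,dt .
\]
Here $g>0$, since $6g$ is the Green function of the simple random walk.
Let $\psi\ne0$ be a real solution of $D_0\psi=0$; one exists by
Hypothesis \ref{H2}. It vanishes outside the support of $\hat v$. If it
took both signs, we would have
$\langle D_0|\psi|,|\psi|\rangle<\langle D_0\psi,\psi\rangle=0$,
contrary to (a). So $\langle\psi,a_0\rangle\ne0$ for every such $\psi$,
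and the second claim follows by normalization. It also follows that the
sum of the real nonnegative operators $D_0$ and $a_0\otimes a_0$ is
injective. This sum differs from $I$ by a compact operator, so it has a
positive lower bound.
\end{proof}

\begin{lemma}\label{two}
For small $\kappa>0$ we have $D(k,w)\ge c\kappa$, and
\[
\lim_{\kappa\to0}\,2\pi^2\kappa\,\|D(k,w)^{-1/2}a_0\|^2=1 .
\]
\end{lemma}

\begin{proof}
Write $D=D(k,w)$ and $\cE_k+w=\cE_0+m$, where
\[
m(t)=w+2\sum_{j=1}^3(1-\cos\tfrac{k_j}2)\cos t_j .
\]
Then $|m|\le\kappa^2$, and $m(t)/\kappa^2\to1$ as $(\kappa,t)\to0$.
Also $\cE_0(t)/|t|^2\to1$ as $t\to0$. For $t\in\T^3$ and small $\kappa$
we have $\cE_0(t)\ge c|t|^2$ and
\[
\cE_0(t)+m(t)=m(0)+2\sum_{j=1}^3\cos\tfrac{k_j}2\,(1-\cos t_j)
\ge c(\kappa^2+|t|^2).
\]
The substitution $t=\kappa y$ gives
\[
\frac{D-D_0}{\kappa}=\int_{\kappa^{-1}\T^3}
\frac{\kappa^2m(\kappa y)\;a(\kappa y)\otimes a(\kappa y)}
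{\cE_0(\kappa y)\,\big(\cE_0(\kappa y)+m(\kappa y)\big)}\,dy .
\]
The integrand has norm at most $C|y|^{-2}(1+|y|^2)^{-1}$, and it tends
in norm to $|y|^{-2}(1+|y|^2)^{-1}a_0\otimes a_0$. Since
$\int_{\R^3}|y|^{-2}(1+|y|^2)^{-1}dy=2\pi^2$, dominated convergence
yields
\begin{equation}\label{first}
D=D_0+2\pi^2\kappa\,a_0\otimes a_0+o(\kappa)
\end{equation}
in norm. By Lemma \ref{pos}, for small $\kappa$ this implies
$D\ge\kappa(D_0+a_0\otimes a_0)-o(\kappa)\ge c\kappa$.

Now apply \eqref{first} to the vector $\psi$ of Lemma \ref{pos}. We get
$D\psi=2\pi^2\kappa\,a_0+o(\kappa)$. As $\|D^{-1}\|\le C/\kappa$, this
gives $\psi=2\pi^2\kappa\,D^{-1}a_0+o(1)$. The scalar product with
$a_0$ is the required limit.
\end{proof}

\section{The Birman--Schwinger principle for $H(K)$}

For $p,q\in\T^3$ let $t(p,q)=q-\frac12(K-p)$ be the relative
quasi-momentum of the pair $\{2,3\}$, and put
\[
E(p,q)=\varepsilon(p)+\varepsilon(q)+\varepsilon(K-p-q)-z
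=\cE_{K-p}(t(p,q))+\varepsilon(p)-z .
\]
Let $D_p$ and $\kappa_p$ be the values of $D(k,w)$ and $\kappa$ at
$k=K-p$, $w=\varepsilon(p)-z$. Since $\varepsilon$ is comparable to the
squared distance from $(2\pi\Z)^3$, the triangle inequality gives
\begin{equation}\label{bounds}
E(p,q)\ge c(|p|^2+|q|^2+\rho^2),\qquad
c(|p|+\rho)\le\kappa_p\le C(|p|+\rho).
\end{equation}
Fix $\delta\in(0,1)$ so small that the lower bound of Lemma \ref{two}
applies to $D_p$ whenever $|p|<\delta$ and $0<\rho<\delta$. For
$|p|\ge\delta$ we have $w\ge c\delta^2$, and Lemma \ref{pos}(a) applies
instead. Thus
\begin{equation}\label{Dp}
D_p\ge c\kappa_p\qquad(p\in\T^3,\ 0<\rho<\delta).
\end{equation}
For $0<\rho<\delta$ let $T$ be the self-adjoint operator in
$L_2(\T^3;\ell_2)$ with kernel
\begin{equation}\label{T}
T(p,q)=\frac{2\,b(p,q)\otimes b(q,p)}{E(p,q)},\qquad
b(p,q)=D_p^{-1/2}a(t(p,q)).
\end{equation}

\begin{lemma}\label{BS}
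If $0<\rho<\delta$, then $N(K,z)=n(1,T)<\infty$.
\end{lemma}

\begin{proof}
Define $A:L_2((\T^3)^2)\to L_2(\T^3;\ell_2)$ by
\[
(Af)(p)=\int_{\T^3}a(t(p,q))f(p,q)\,dq,
\quad\text{so that}\quad
(A^*\phi)(p,q)=\langle\phi(p),a(t(p,q))\rangle .
\]
Let $\Pi_{ij}$ exchange the particles $i$ and $j$, and let $P$ be the
average of the six permutations. They all commute with multiplication
by $E$. The exchange $\Pi_{23}$ sends $t$ to $-t$. Hence $A\Pi_{23}=A$,
and a symmetric function $f$ is even in $t$. For such $f$,
\eqref{factor} gives
\[
\langle(H(K)-z)f,f\rangle=\|E^{1/2}f\|^2-3\|Af\|^2 .
\]
Therefore $N(K,z)=n(1,B^*B)=n(1,BB^*)$, where $B=\sqrt3\,AE^{-1/2}P$.

The six permutations are $I$, $\Pi_{23}$ and the four products
$\Pi_{23}^i\Pi_{12}\Pi_{23}^j$ with $i,j\in\{0,1\}$. Consequently
\[
BB^*=AE^{-1}A^*+X,\qquad X=2AE^{-1}\Pi_{12}A^* .
\]
The operator $\mathcal D=I-AE^{-1}A^*$ is multiplication by $D_p$. It is
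positive and boundedly invertible by \eqref{bounds} and \eqref{Dp}.
The kernel of $X$ is $2a(t(p,q))\otimes a(t(q,p))/E(p,q)$, so
\[
BB^*-I=X-\mathcal D=\mathcal D^{1/2}(T-I)\mathcal D^{1/2}.
\]
This proves $n(1,BB^*)=n(1,T)$. For fixed $K$ and $z$ the function
$\|T(p,q)\|_2$ is bounded. Hence $T$ is Hilbert--Schmidt and
$n(1,T)<\infty$.
\end{proof}

\section{Asymptotics of the number of eigenvalues of $H(K)$}

Put $L=|\log\rho|$. The first lemma takes the place of the compact
perturbation lemma of \cite{Sob}.

\begin{lemma}\label{pert}
Let $X$ and $Y$ be compact self-adjoint operators depending on $(K,z)$,
with $\|X-Y\|_2^2=o(L)$ as $\rho\to0$. Suppose that, for $\mu$ in an
open subinterval of $(0,\infty)$, the ratio $n(\mu,Y)/L$ tends to a
continuous function of $\mu$. Then $n(\mu,X)/L$ has the same limit on
that interval.
\end{lemma}

\begin{proof}
For $0<\eta<\mu$ we have $n(\eta,\pm(X-Y))\le\eta^{-2}\|X-Y\|_2^2=o(L)$.
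By Weyl's inequality,
\[
n(\mu+\eta,Y)-o(L)\le n(\mu,X)\le n(\mu-\eta,Y)+o(L).
\]
Divide by $L$, let $\rho\to0$, and then let $\eta\to0$.
\end{proof}

Let $\chi$ be the indicator of $\{\rho<|p|<1\}$. The model operator $S$
acts in $L_2(\T^3)$ and has kernel
\[
S(p,q)=\frac{\gamma\,\chi(p)\chi(q)}
{|p|^{1/2}|q|^{1/2}\,(|p|^2+p\cdot q+|q|^2)},\qquad
\gamma=\frac{2}{\sqrt3\,\pi^2}.
\]
Define an isometry $J:L_2(\T^3)\to L_2(\T^3;\ell_2)$ by
\[
(Jf)(p)=f(p)u_p,\qquad u_p=\frac{D_p^{-1/2}a_0}{\|D_p^{-1/2}a_0\|}.
\]
Then $JSJ^*$ has kernel $S(p,q)\,u_p\otimes u_q$, and
$n(\mu,JSJ^*)=n(\mu,S)$ for $\mu>0$.

\begin{lemma}\label{compare}
$\|T-JSJ^*\|_2^2=o(L)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Put
\[
\Delta(p,q)=\|T(p,q)-S(p,q)\,u_p\otimes u_q\|_2,\qquad
M(p,q)=\frac{|p|^{-1/2}|q|^{-1/2}}{|p|^2+|q|^2+\rho^2}.
\]
Clearly $S(p,q)\le CM(p,q)$. By \eqref{bounds} and \eqref{Dp} also
$\|T(p,q)\|_2\le CM(p,q)$. Hence $\Delta\le CM$ everywhere.

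Let $\eta$ be small, $\rho<\eta^2$, and
$\Omega=\{\rho/\eta<|p|<\eta\}$. For $p,q\in\Omega$ we have
$|K|\le\eta|p|$, $|z|\le\eta^2|p|^2$ and $|t(p,q)|\le2\eta$. Since
$\varepsilon(k)=\frac12|k|^2+O(|k|^4)$,
\[
E(p,q)=(|p|^2+p\cdot q+|q|^2)(1+O(\eta)),\qquad
\kappa_p=\tfrac{\sqrt3}2|p|\,(1+O(\eta)).
\]
The operators $\kappa_p^{1/2}D_p^{-1/2}$ are uniformly bounded, so the
continuity of $a$ and Lemma \ref{two} give
\[
(2\pi^2\kappa_p)^{1/2}\,b(p,q)
=(2\pi^2\kappa_p)^{1/2}D_p^{-1/2}a_0+o(1)=u_p+o(1)
\]
as $\eta\to0$, uniformly in $p,q\in\Omega$ and in $(K,z)$ with
$\rho<\eta^2$. Inserting these relations into \eqref{T}, we obtain
$\Delta\le\omega(\eta)M$ on $\Omega\times\Omega$. Here $\omega(\eta)$
does not depend on $(K,z)$ and tends to $0$ with $\eta$.

Integration in polar coordinates gives
\[
\int_{r_1<|p|<r_2}\int_{\R^3}M(p,q)^2\,dq\,dp
=4\pi^2\log\frac{r_2^2+\rho^2}{r_1^2+\rho^2}.
\]
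For the shell $\Omega$ this is at most $8\pi^2L$. For the regions
$|p|\le\rho/\eta$ and $\eta\le|p|\le\sqrt3\,\pi$, which cover
$\T^3\setminus\Omega$, it is at most $C|\log\eta|$. As $M$ is
symmetric,
\[
\|T-JSJ^*\|_2^2=\iint\Delta^2\,dp\,dq
\le8\pi^2\omega(\eta)^2L+C|\log\eta| .
\]
After division by $L$, the limits $\rho\to0$ and then $\eta\to0$ give
the claim.
\end{proof}

It remains to count the eigenvalues of $S$. Consider the even function
\[
F(\lambda)=\frac{8\sinh(\pi\lambda/6)}{\sqrt3\,\lambda\cosh(\pi\lambda/2)}
=\frac{4\pi}{3\sqrt3}\cdot\frac{\tanh\beta}{\beta}\cdot
\frac1{2\cosh2\beta-1},\qquad\beta=\frac{\pi\lambda}6 .
\]
On $[0,\infty)$ it decreases strictly from $F(0)=4\pi/(3\sqrt3)>1$ to
$0$. So it has a continuous inverse $F^{-1}$ there, and
$\lambda_0=F^{-1}(1)$ is the only positive root of \eqref{lambda}. Put
$\mu_0=16/(3\sqrt3\,\pi)$, and note that $\mu_0<1$.

\begin{lemma}\label{model}
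If $\mu_0<\mu<F(0)$, then $n(\mu,S)/L\to F^{-1}(\mu)/\pi$ as
$\rho\to0$.
\end{lemma}

\begin{proof}
The map $f\mapsto e^{-3x/2}f(e^{-x}\xi)$ is unitary from
$L_2(\{\rho<|p|<1\})$ onto $L_2((0,L)\times\mathbb S^2)$. It turns $S$
into the operator with kernel
\[
\frac{\gamma}{d+\xi\cdot\xi'},\qquad d=2\cosh(x-x').
\]
The functions independent of $\xi$ form an invariant subspace. Its
orthogonal complement consists of the functions with zero mean in
$\xi$.

On this complement we may subtract $\gamma d/(d^2-1)$ from the kernel
without changing the operator. Since $|\xi\cdot\xi'|\le1$,
\[
\Big|\frac1{d+\xi\cdot\xi'}-\frac d{d^2-1}\Big|\le\frac1{d^2-1}
\le\frac1{3\cosh^2(x-x')} .
\]
By the Schur test, the norm of this part is at most
$\frac{4\pi\gamma}3\int_\R\cosh^{-2}x\,dx=\mu_0$. So it contributes
nothing to $n(\mu,S)$.

On the functions independent of $\xi$ we get the operator in $L_2(0,L)$
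with kernel $R(x-x')$, where
\[
R(x)=2\pi\gamma\int_{-1}^1\frac{d\tau}{2\cosh x+\tau}
=\frac4{\sqrt3\,\pi}\int_{\pi/3}^{2\pi/3}
\frac{\sin\alpha\,d\alpha}{\cosh x+\cos\alpha}.
\]
We use the classical integral
\[
\int_\R\frac{e^{i\lambda x}\sin\alpha}{\cosh x+\cos\alpha}\,dx
=2\pi\,\frac{\sinh\lambda\alpha}{\sinh\pi\lambda},\qquad0<\alpha<\pi,
\]
obtained by shifting the contour by $2\pi i$ across the poles
$i(\pi\pm\alpha)$. It gives
\[
\int_\R R(x)e^{i\lambda x}dx
=\frac8{\sqrt3}\,
\frac{\cosh(2\pi\lambda/3)-\cosh(\pi\lambda/3)}{\lambda\sinh\pi\lambda}
=F(\lambda).
\]
Let $R_L(x)=\sum_{l\in\Z}R(x+lL)$. The operator in $L_2(0,L)$ with
kernel $R_L(x-x')$ has the eigenbasis $e^{2\pi ijx/L}$, $j\in\Z$, with
eigenvalues $F(2\pi j/L)$. The number of those exceeding $\mu$ is
$LF^{-1}(\mu)/\pi+O(1)$.

Finally, $0<R(x)\le Ce^{-|x|}$. For $L\ge1$ and $|x|<L$ this gives
$0\le R_L(x)-R(x)\le Ce^{|x|-L}$, and therefore
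\[
\int_0^L\!\!\int_0^L|R_L(x-x')-R(x-x')|^2\,dx\,dx'
\le C\int_0^Le^{2(x-L)}dx\int_0^Le^{-2x'}dx'\le C .
\]
Lemma \ref{pert} now transfers the count from $R_L$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{BS}, $N(K,z)=n(1,T)<\infty$ for $0<\rho<\delta$. By
Lemmas \ref{compare} and \ref{model}, we may apply Lemma \ref{pert} to
$T$ and $JSJ^*$ on the interval $(\mu_0,F(0))$, which contains $1$.
Hence $n(1,T)/L\to F^{-1}(1)/\pi=\lambda_0/\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $z=0$ we have $\rho=|K|$, which gives (ii). For $K=0$ we have
$|\log\rho|=\frac12|\log|z||$, which gives the limit in (i). In
particular, $N(0,z)$ is finite for every $z<0$ and tends to infinity as
$z\to0-$. So the negative spectrum of $H(0)$ consists of infinitely
many eigenvalues of finite multiplicity, whose only accumulation point
is $0$. It follows that $\inf\sigma_{\rm ess}(H(0))=0$.
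\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Zh.~I. Abdullaev and S.~N. Lakaev, \emph{Asymptotics of
the discrete spectrum of the three-particle Schr\"odinger difference
operator on a lattice}, Theoret. and Math. Phys. \textbf{136} (2003),
1096--1109.

\bibitem{ALMM} S. Albeverio, S.~N. Lakaev, K.~A. Makarov and Z.~I.
Muminov, \emph{The threshold effects for the two-particle Hamiltonians
on lattices}, Comm. Math. Phys. \textbf{262} (2006), 91--115.

\bibitem{ALM} S. Albeverio, S.~N. Lakaev and Z.~I. Muminov,
\emph{Schr\"odinger operators on lattices. The Efimov effect and
discrete spectrum asymptotics}, Ann. Henri Poincar\'e \textbf{5}
(2004), 743--772.

\bibitem{ALX} S. Albeverio, S.~N. Lakaev and A.~M. Xalxo'jaev,
\emph{Discrete spectrum asymptotics for the three-particle Hamiltonians
on lattices}, arXiv:math/0703301 (2007).

\bibitem{BT} G. Basti and A. Teta, \emph{Efimov effect for a
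three-particle system with two identical fermions}, arXiv:1702.08832
(2017).

\bibitem{Efi} V. Efimov, \emph{Energy levels arising from resonant
two-body forces in a three-body system}, Phys. Lett. B \textbf{33}
(1970), 563--564.

\bibitem{Gray} R.~M. Gray, \emph{Toeplitz and circulant matrices: a
review}, Found. Trends Commun. Inf. Theory \textbf{2} (2006), 155--239.

\bibitem{Gri} D.~K. Gridnev, \emph{Proof of the super Efimov effect},
arXiv:1405.1787 (2014).

\bibitem{Lak93} S.~N. Lakaev, \emph{The Efimov effect in a system of
three identical quantum particles}, Funct. Anal. Appl. \textbf{27}
(1993), 166--175.

\bibitem{Lak26} S.~N. Lakaev, \emph{Efimov effect in an internal
spectral gap of a three-particle lattice Hamiltonian},
arXiv:2610.26284 (2026).

\bibitem{MF} R.~A. Minlos and L.~D. Faddeev, \emph{Comment on the
problem of three particles with point interactions}, Soviet Phys. JETP
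\textbf{14} (1962), 1315--1316.

\bibitem{Sob} A.~V. Sobolev, \emph{The Efimov effect. Discrete spectrum
asymptotics}, Comm. Math. Phys. \textbf{156} (1993), 101--126.

\bibitem{Tam} H. Tamura, \emph{The Efimov effect of three-body
Schr\"odinger operators: asymptotics for the number of negative
eigenvalues}, Nagoya Math. J. \textbf{130} (1993), 55--83.

\bibitem{Yaf} D.~R. Yafaev, \emph{On the theory of the discrete
spectrum of the three-particle Schr\"odinger operator}, Math. USSR-Sb.
\textbf{23} (1974), 535--559.

\end{thebibliography}
\end{document}
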